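# A direct proof of the quenched central limit theorem for Fourier transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrera and Peligrad proved that, at almost every frequency, the conditionally centered Fourier transform of a stationary ergodic square integrable process satisfies a quenched central limit theorem. We give a short proof of their theorem, including the almost sure convergence of the conditional variance, without martingale approximation. The centered transform is itself a row sum of a triangular array of martingale differences, and one ergodic lemma verifies the hypotheses of McLeish's theorem for this array. Like the original proof, ours uses Carleson's theorem. We show that this is unavoidable, in the sense that each assertion of the quenched theorem implies Carleson's theorem.

## 1. Introduction

Let $(X_k)_{k\in\mathbb Z}$ be a stationary ergodic sequence of centered random variables with finite variance. Its finite Fourier transform is

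$$
S_n(t)=\sum_{k=1}^n e^{ikt}X_k,\qquad t\in[0,2\pi],
$$

and the limit law of $S_n(t)/\sqrt n$ determines that of the periodogram $|S_n(t)|^2/(2\pi n)$.

Peligrad and Wu [14] proved the central limit theorem (CLT) for $S_n(t)/\sqrt n$ at almost every $t$, when $X_0$ has conditional mean zero given the remote past. They used Carleson's theorem [5]. Cohen and Conze [6] later found a proof based on the Fejér–Lebesgue theorem.

A CLT is called quenched if it holds conditionally on almost every past. Barrera and Peligrad [4] proved the quenched CLT at almost every frequency for every stationary ergodic square integrable sequence, once the conditional mean of $S_n(t)$ is subtracted. This centering cannot be omitted [1]. The theorem is treated again in Barrera's dissertation [2, Theorem 15.1], and functional versions appear in [3]. The method in [2–4] is martingale approximation.

The proof in [4] lifts the process to $[0,2\pi]\times\Omega$, where the rotated sequence is stationary, and establishes an almost sure approximation by a martingale with stationary differences (Lemma 12 and Proposition 15 there). It then proves a quenched CLT for the approximating martingale, using a rotated ergodic theorem from [7], a truncation, and a Cramér–Wold lemma for rational directions (Proposition 13 and Lemma 17). Finally, it transfers the limit back to the process.

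Our proof omits these stages. We apply the martingale CLT to the exact decomposition of the centered transform into its projections. Apart from a bound on second moments, which the variance limit supplies, the hypotheses are three pathwise limits. These can be checked under the stationary law, and they do not involve the Cramér–Wold direction. They follow, together with the variance limit, from one elementary lemma on ergodic averages.

We quote three classical results, all used in some form in [4]: the Carleson–Hunt theorem, Hopf's ergodic theorem and the martingale CLT. The first is by far the deepest. Proposition 2 shows that any proof of the quenched theorem also proves Carleson's theorem, so the route of [6] has no elementary quenched counterpart. We have not found this observation in the literature.

Several ideas below are borrowed. The decomposition into projections and the application of the Carleson–Hunt theorem to them are in [4, 14]. Volný and Woodroofe [15] applied the martingale CLT directly to this array for linear processes at frequency zero, and theirs is the closest earlier argument we know. Our ergodic lemma is Maker's theorem [12], stated for two operators. The splitting used to prove it also occurs in [8] and in [4, Proposition 15].

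Section 2 states the theorem, and Section 3 gives two consequences. The proof is in Section 4. It depends only on Section 5, which contains the quoted results and the ergodic lemma.

## 2. Definitions, background and results

We work in the setting of [4]. Let $(\Omega,\mathcal K,\mathbb P)$ be a probability space with $\mathcal K$ countably generated, and let $T$ be an ergodic, measure preserving, bimeasurable bijection of $\Omega$. Fix a $\sigma$-algebra $\mathcal F_0\subseteq\mathcal K$ with $\mathcal F_0\subseteq T^{-1}\mathcal F_0$, and put

$$
\mathcal F_k=T^{-k}\mathcal F_0,\qquad \mathbb E_k=\mathbb E(\,\cdot\,|\mathcal F_k),\qquad P_k=\mathbb E_k-\mathbb E_{k-1}.
$$

Let $X_0$ be real, centered, square integrable and $\mathcal F_0$-measurable, and let $X_k=X_0\circ T^k$.

We write $\mathbb P^\omega$ for a regular conditional probability given $\mathcal F_0$, and $\mathbb E^\omega$ for its expectation. For each integrable $Y$, we have $\mathbb E^\omega Y=(\mathbb E_0Y)(\omega)$ for almost every $\omega$. In particular, an event of $\mathbb P$-probability one has $\mathbb P^\omega$-probability one for almost every $\omega$. The abbreviation "a.s." refers to $\mathbb P$ unless another measure is named.

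Identifying $\mathbb C$ with $\mathbb R^2$, set

$$
W_n(t)=\frac{S_n(t)-\mathbb E_0S_n(t)}{\sqrt n}.
$$

**Theorem 1** (Barrera and Peligrad [4, Theorem 1]). *For almost every $t\in[0,2\pi]$ there is a constant $\sigma_t^2\in[0,\infty)$ such that*

$$
\mathbb E_0|W_n(t)|^2\to\sigma_t^2\quad\text{a.s.}\tag{1}
$$

*and, for $\mathbb P$-almost every $\omega$,*

$$
W_n(t)\Rightarrow (N_1,N_2)\quad\text{under }\mathbb P^\omega,\tag{2}
$$

*where $N_1,N_2$ are independent centered normal variables with variance $\sigma_t^2/2$.*

### Discussion

The proof identifies the variance and a set of good frequencies. Define

$$
Z_m(t)=\sum_{j=0}^m e^{ijt}P_0X_j,\qquad Z_*(t)=\sup_{m\ge0}|Z_m(t)|,
$$

and the operators

$$
Uf=f\circ T,\qquad Qf=\mathbb E_0(f\circ T).
$$

We prove (1) and (2), with $\sigma_t^2=\mathbb E|Z(t)|^2$, at every $t$ satisfying the following two conditions.

- **(H1)** $Z_m(t)$ converges a.s. to a limit $Z(t)$, and $\mathbb E Z_*(t)^2<\infty$.
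- **(H2)** $e^{-2it}$ is not an eigenvalue of $U$ on $\mathbb L^2$.

This is the set of frequencies obtained in [4], as described in [3, Section 5.1].

## 3. Applications

### 3.1. Functions of Markov chains

Let $(\xi_k)$ be a stationary ergodic Markov chain on a standard Borel space, with kernel $K$ and invariant law $\pi$. Let $h\in\mathbb L^2(\pi)$ be real with mean zero. Take $X_k=h(\xi_k)$ and $\mathcal F_0=\sigma(\xi_k:k\le0)$, so that $\mathbb E_0X_k=K^kh(\xi_0)$.

As observed in [4], Theorem 1 then takes the following form. For almost every $t$ and $\pi$-almost every $x$, the sums

$$
\frac1{\sqrt n}\sum_{k=1}^n e^{ikt}\bigl(h(\xi_k)-K^kh(x)\bigr)
$$

converge in law to $(N_1,N_2)$ when the chain starts at $x$.

### 3.2. Fourier series

Every $\mathbb L^2$ Fourier series is a linear combination of four series of the form $\sum_{j\ge0}c_je^{\pm ijt}$ with real square summable coefficients. The next result therefore shows that each assertion of Theorem 1 implies Carleson's theorem. It is not used in the proof of Theorem 1. The device of rare large innovations, whose positions are known from the past, comes from the counterexample in [15].

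**Proposition 2.** *Let $(c_j)_{j\ge0}$ be real and square summable. There is a process as in Section 2 such that $\sum_jc_je^{ijt}$ converges at every $t$ at which (1) or (2) holds.*

*Proof.* Choose integers $1\le n_1<n_2<\cdots$ with $\sum_{j\ge n_l}c_j^2\le8^{-l}$. Put

$$
J_l=\{n_l,\dots,n_{l+1}-1\},\qquad p_l=\frac1{n_{l+1}},\qquad s_{l,m}=\sum_{j\in J_l,\ j\le m}c_je^{ijt}.
$$

By the Cauchy criterion, it suffices to prove that $\sum_l\max_{m\in J_l}|s_{l,m}|<\infty$.

On a product space, take independent coordinates $\eta_{l,k}$ and $\gamma_{l,k}$, for $l\ge1$ and $k\in\mathbb Z$. Here $\eta_{l,k}$ is Bernoulli with mean $p_l$, and $\gamma_{l,k}$ is standard normal. The shift $T$ in the index $k$ is ergodic. Let $\mathcal F_0$ be generated by all the $\eta_{l,k}$ and by the $\gamma_{l,k}$ with $k\le0$. Define

$$
X_n=\sum_{l\ge1}2^lp_l^{-1/2}\sum_{j\in J_l}c_j\,\eta_{l,n-j}\,\gamma_{l,n-j}.
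$$

The terms are orthogonal, and $\mathbb EX_0^2\le\sum_l4^l8^{-l}=1$. Subtracting $\mathbb E_0S_n(t)$ removes the $\gamma_{l,k}$ with $k\le0$ and leaves the finite sum

$$
W_n(t)=\frac1{\sqrt n}\sum_{k=1}^n\sum_{l\ge1}2^lp_l^{-1/2}e^{ikt}s_{l,n-k}\,\eta_{l,k}\,\gamma_{l,k}.
$$

Given $\mathcal F_0$, this is a centered Gaussian vector, with

$$
v_n:=\mathbb E_0|W_n(t)|^2=\frac1n\sum_{k=1}^n\sum_{l\ge1}4^lp_l^{-1}\eta_{l,k}|s_{l,n-k}|^2.
$$

A tight family of centered Gaussian vectors has bounded second moments. So either of (1) and (2) gives $v:=\sup_nv_n<\infty$ a.s.

Let $\tau_l$ be the first $k\ge1$ with $\eta_{l,k}=1$, so that $\mathbb E(p_l\tau_l)=1$. For $m\in J_l$, take $n=\tau_l+m\le\tau_l+1/p_l$, and keep only the term of $v_n$ with indices $l$ and $k=\tau_l$. This gives $|s_{l,m}|^2\le4^{-l}(1+p_l\tau_l)\,v$. Hence

$$
\sum_l\max_{m\in J_l}|s_{l,m}|\le\sqrt v\,\sum_l2^{-l}(1+p_l\tau_l).
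$$

The last series has expectation $2$, so the right side is a.s. finite. The left side is deterministic, and is therefore finite. ∎

## 4. Proof of Theorem 1

**The frequencies.** By stationarity and the orthogonality of the projections,

$$
\sum_{j\ge0}\mathbb E|P_0X_j|^2=\sum_{j\ge0}\mathbb E|P_{-j}X_0|^2\le\mathbb EX_0^2.
$$

Thus Theorem A applies to the coefficients $P_0X_j(\omega)$ for almost every $\omega$. By Fubini's theorem, $Z_m(t)$ converges a.s. for almost every $t$, and $\int_0^{2\pi}\mathbb EZ_*(t)^2\,dt\le C\,\mathbb EX_0^2$. So (H1) holds for almost every $t$.

The operator $U$ is unitary on the separable space $\mathbb L^2$, and eigenvectors for distinct eigenvalues are orthogonal. So (H2) fails for at most countably many $t$.

Fix $t$ satisfying both conditions, drop it from the notation, and put $\sigma^2=\mathbb E|Z|^2$.

**The array.** The variable $S_n$ is $\mathcal F_n$-measurable. Also, $P_kX_j=0$ for $j<k$, and $P_kX_j=U^kP_0X_{j-k}$ for $j\ge k$. Therefore

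$$
W_n=\frac1{\sqrt n}\sum_{k=1}^nd_{n,k},\qquad d_{n,k}:=P_kS_n=e^{ikt}\,U^kZ_{n-k}.\tag{3}
$$

The $d_{n,k}$, $1\le k\le n$, are martingale differences, so they are orthogonal given $\mathcal F_0$. By (H1), we may apply Lemma 3 to $f_m=|Z_m|^2$. With $L=Q$ it gives

$$
\mathbb E_0|W_n|^2=\frac1n\sum_{k=1}^n\mathbb E_0|d_{n,k}|^2=\frac1n\sum_{k=1}^nQ^k|Z_{n-k}|^2\to\sigma^2\quad\text{a.s.}\tag{4}
$$

This proves (1). If $\sigma=0$ it also proves (2), so assume that $\sigma>0$.

**Three pathwise limits.** We claim that, a.s.,

$$
\frac1n\sum_{k=1}^n|d_{n,k}|^2\to\sigma^2,\qquad
\frac1n\max_{k\le n}|d_{n,k}|^2\to0,\qquad
\frac1n\sum_{k=1}^nd_{n,k}^2\to0.\tag{5}
$$

The first limit is Lemma 3 for the same $f_m$, with $L=U$. The second holds because $|d_{n,k}|^2\le U^k(Z_*^2)$ and $U^k(Z_*^2)=o(k)$ a.s.

For the third, we use coboundaries, as in Riesz's proof of the mean ergodic theorem. Put $V=e^{2it}U$, so that $d_{n,k}^2=V^k(Z_{n-k}^2)$. If $g=h-Vh$ with $h\in\mathbb L^2$, then $\sum_{k=1}^nV^kg$ telescopes. Lemma 3, with $f_m=|Z_m^2-g|$, gives

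$$
\Bigl|\frac1n\sum_{k=1}^nd_{n,k}^2\Bigr|
\le\frac{U|h|+U^{n+1}|h|}{n}+\frac1n\sum_{k=1}^nU^k|Z_{n-k}^2-g|
\ \to\ \mathbb E|Z^2-g|\quad\text{a.s.}
$$

Any vector orthogonal to the range of $I-V$ is fixed by the unitary operator $V$, and is therefore zero by (H2). So this range is dense in $\mathbb L^2$, and hence in $\mathbb L^1$. Letting $g$ tend to $Z^2$ in $\mathbb L^1$ along a sequence completes the proof of (5).

**The quenched limit.** For almost every $\omega$, the following statements hold simultaneously:

1. Relations (3) and (5) hold $\mathbb P^\omega$-a.s.
2. The sequence $n^{-1}\sum_k\mathbb E^\omega|d_{n,k}|^2$ is bounded.
3. Each row $(d_{n,k})_{k\le n}$ is a martingale difference sequence under $\mathbb P^\omega$, in its natural filtration.

The first holds because (3) and (5) hold a.s., and the second follows from (4). For the third, note that $\sigma(d_{n,1},\dots,d_{n,k-1})\subseteq\mathcal F_{k-1}$ is generated by a countable algebra. For each $A$ in this algebra,

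$$
\mathbb E_0(1_Ad_{n,k})=\mathbb E_0(1_A\,\mathbb E_{k-1}d_{n,k})=0\quad\text{a.s.}
$$

There are only countably many triples $(n,k,A)$, so outside one null set we have $\mathbb E^\omega(1_Ad_{n,k})=0$ for all of them.

Fix such an $\omega$. Let $z\in\mathbb C$ with $|z|=1$, and put $Y_{n,k}=n^{-1/2}\operatorname{Re}(\bar z\,d_{n,k})$. By (5),

$$
\sum_{k=1}^nY_{n,k}^2=\frac1{2n}\sum_{k=1}^n|d_{n,k}|^2+\operatorname{Re}\Bigl(\frac{\bar z^2}{2n}\sum_{k=1}^nd_{n,k}^2\Bigr)\to\frac{\sigma^2}2
\qquad\text{and}\qquad \max_k|Y_{n,k}|\to0,
$$

both $\mathbb P^\omega$-a.s. By statement 2, $\sup_n\mathbb E^\omega\max_kY_{n,k}^2<\infty$. Theorem C now gives

$$
\operatorname{Re}(\bar zW_n)\Rightarrow N(0,\sigma^2/2)\quad\text{under }\mathbb P^\omega.
$$

Since $\omega$ was chosen before $z$, the Cramér–Wold theorem yields (2). ∎

## 5. Technical results

These are the three classical theorems that we use without proof.

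**Theorem A** (Carleson [5], Hunt [11]). *There is a constant $C$ such that, for every square summable complex sequence $(a_j)_{j\ge0}$, the series $\sum_ja_je^{ijt}$ converges for almost every $t$, and*

$$
\int_0^{2\pi}\sup_{m\ge0}\Bigl|\sum_{j=0}^ma_je^{ijt}\Bigr|^2dt\le C\sum_{j\ge0}|a_j|^2.
$$

**Theorem B** (Hopf [10]; see [9, Section VIII.6]). *Let $L$ be a positive linear operator on $\mathbb L^1(\mathbb P)$ that contracts the $\mathbb L^1$ and $\mathbb L^\infty$ norms. For every $f\in\mathbb L^1$, the averages $n^{-1}\sum_{k=1}^nL^kf$ converge a.s. and in $\mathbb L^1$. If $L=U$ with $T$ ergodic, the limit is $\mathbb Ef$ (Birkhoff's theorem).*

**Theorem C** (McLeish [13, Theorem 2.3]). *For each $n$, let $(Y_{n,k})_{1\le k\le n}$ be real martingale differences. Suppose that $\sup_n\mathbb E\max_kY_{n,k}^2<\infty$. Suppose also that $\max_k|Y_{n,k}|\to0$ and $\sum_kY_{n,k}^2\to s^2$ in probability, where $s>0$ is constant. Then $\sum_kY_{n,k}\Rightarrow N(0,s^2)$.*

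The operator $Q$ satisfies the hypotheses of Theorem B. Since $U\mathbb E_0=\mathbb E_1U$, induction gives $Q^k=\mathbb E_0U^k$ for $k\ge1$. The $Q$-averages of $f$ are thus conditional expectations of its $U$-averages, so their limit in $\mathbb L^1$ is also $\mathbb Ef$. For $L=U$ or $L=Q$, and every $f\in\mathbb L^1$, we therefore have

$$
\frac1n\sum_{k=1}^nL^kf\to\mathbb Ef,\qquad\text{and consequently}\qquad\frac{L^nf}n\to0,\quad\text{a.s.}\tag{6}
$$

For $L=U$, the following lemma is Maker's theorem [12].

**Lemma 3.** *Let $L=U$ or $L=Q$. If $f_m\to f$ a.s. and $\mathbb E\sup_{m\ge0}|f_m|<\infty$, then*

$$
\frac1n\sum_{k=1}^nL^kf_{n-k}\to\mathbb Ef\quad\text{a.s.}
$$

*Proof.* By (6), we may subtract $f$ and assume that $f=0$. Put $g_r=\sup_{m\ge r}|f_m|$. For $n\ge r$, positivity of $L$ gives

$$
\Bigl|\frac1n\sum_{k=1}^nL^kf_{n-k}\Bigr|\le\frac1n\sum_{k=1}^nL^kg_r+\frac1n\sum_{k=n-r+1}^nL^kg_0.
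$$

For fixed $r$, the right side tends a.s. to $\mathbb Eg_r$, by (6). By dominated convergence, $\mathbb Eg_r\to0$ as $r\to\infty$. ∎
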